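\documentclass[12pt,a4paper]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\uU}{{\mathcal U}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\topo}{top}
\DeclareMathOperator{\defi}{def}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{clm}{Claim}

\title{Amenability, connected components, and unions of translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hrushovski, Krupi\'nski and Pillay that an
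invariant probability measure on the space of types of cosets of a type-definable
subgroup $H\leq G$ forces $G^{00}_M\leq NG^{000}_M$, where $N$ is the normal closure
of $H$. This theorem implies that $G^{00}_{\topo}=G^{000}_{\topo}$ for amenable
topological groups.

The proof rests on one extremal choice: among finite families of translates of a set
whose intersection has positive measure, up to an automorphism, take one whose union
has nearly maximal measure. It needs no means on lattices, no hierarchy of large sets,
no definability of stabilizers, and no iteration.

The same argument removes a hypothesis from a result of these authors on
$\bigvee$-definable group topologies, and lowers from 4 to 2 their bound on the
diameters of Lascar strong types in amenable theories.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

This paper is about the effect of invariant measures on the model-theoretic connected
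components of a definable group $G$. Over a model $M$, there is a smallest invariant
subgroup of bounded index, $G^{000}_M$, and a smallest type-definable one, $G^{00}_M$.
They differ in general, but amenability makes them equal.

For definably amenable groups, this was deduced by Krupi\'nski and Pillay \cite{KrPi}
from the stabilizer theorem of Massicot and Wagner \cite{MaWa}, which goes back to
Hrushovski \cite{Hr} and Sanders \cite{Sa}. The corresponding statements for
topological groups are Conjectures 0.2 and 0.4 of \cite{KrPi}. Hrushovski, Krupi\'nski
and Pillay derived both from their main theorem, stated in the introduction of
\cite{HKP} and proved as Theorems 2.35 and 2.36 there. Our goal is a simpler proof of
that theorem, which we obtain in the following form.

\begin{thm}\label{thm: main}
Let $G$ be a $\emptyset$-definable group, $M$ a model, $H\leq G$ an $M$-type-definable
subgroup, and $N$ the normal closure of $H$ in $G$. Suppose that either
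\begin{enumerate}
\item there is a $G(M)$-invariant Borel probability measure on $S_{G/H}(M)$, or
\item $G(M)$ normalizes $H$, and there is such a measure on $S_{H\backslash G}(M)$.
\end{enumerate}
Then the group $HG^{000}_M$ is $M$-type-definable. Consequently,
\[ G^{00}_M\leq HG^{000}_M\leq NG^{000}_M .\]
\end{thm}

The statement in \cite{HKP} assumes in both cases that $G(M)$ normalizes $H$, and
concludes that $G^{00}_M\leq NG^{000}_M$.

Let us recall how the earlier proofs go. In the Sanders--Massicot--Wagner argument, one
nearly \emph{minimizes} the measure of a product set $BA$ over ``large'' sets $B$, and
finds that $BA$ is almost invariant under a generic set of translations. To apply this
in the presence of $H$, \cite{HKP} develops three tools.
\begin{enumerate}
\item[(a)] The measure is converted into a pre-mean, and then into a mean on a lattice
of type-definable sets which contains the products $BA$.
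\item[(b)] Largeness is defined by a recursive hierarchy of $\bigvee$-positively
definable conditions, so that the generic sets obtained are type-definable in the
original language.
\item[(c)] The construction is repeated infinitely often, with parameters moved into
$M$ at each step, to get a descending chain whose intersection is a group.
\end{enumerate}
The last section of \cite{HKP} indicates a second route, through Massicot's thesis
\cite{Mas}, in which positive definability is replaced by versions of the theorems of
Beth and Schlichting. Rodr\'iguez Fanlo \cite{RF} has since given a concise general
form of the Massicot--Wagner method. It keeps the product sets, the hierarchy, and the
recursion.

We instead nearly \emph{maximize} the measure of a finite union $\bigcup_{f\in F}fA$,
subject to the condition that $\bigcap_{f\in F}\sigma(f)A$ has positive measure for
some automorphism $\sigma$ over $M$. Only Boolean combinations of translates of a single
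set are measured, so the argument works for any measure preserving action and never sees
$H$. This removes (a). Because of $\sigma$, the resulting generic set is invariant over
$M\cup F$, and invariance is all that is needed to control $G^{000}_M$. This removes
(b). Finally, the outcome is that $HG^{000}_M$ is generated by a type-definable set in
seven steps, so no chain has to be built. This removes (c).

Several ingredients are borrowed. Producing an almost invariant set by an extremal
choice, and then adding up the errors along a product, is the scheme of \cite{Sa},
\cite{MaWa} and \cite[Proposition 2.11]{HKP}. Genericity comes from the usual packing
argument, as in \cite[Lemma 2.8]{HKP}. That a uniform bound on $G^{000}$ gives its
type-definability is well known, and is used in \cite[Subsection 4.2]{HKP}. Working
with finitely many translates is close in spirit to the sampling method of Croot and
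Sisask \cite{CrSi}, and optimizing over finite families of conjugates is familiar from
proofs of Schlichting's theorem such as \cite{BeLe}. What we have not found elsewhere
is the particular extremal problem above. No result of these papers is used in the
proof.

Section \ref{sec: notions} collects standard material, and Section \ref{sec: main}
proves Theorem \ref{thm: main}. Section \ref{sec: final}, which is not needed for the
theorem, gives further consequences of the argument.

\section{Some notions and standard facts}\label{sec: notions}

We work in a monster model $\C$, with a small model $M\prec\C$ and a
$\emptyset$-definable group $G=G(\C)$. A set is \emph{invariant over} $B$ if it is
preserved by $\aut(\C/B)$, and $a\equiv_B b$ means $\tp(a/B)=\tp(b/B)$. For
$Y\subseteq G$, we write $Y^n$ for the set of products of $n$ elements of $Y$. We call
$Y$ \emph{symmetric} if $Y=Y^{-1}$, and \emph{generic} if $G=CY$ for some finite
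$C\subseteq G$. A generic set need not be definable. Put
\[ P:=\{a^{-1}b : a,b\in G,\ a\equiv_M b\}. \]
This set is $M$-type-definable and symmetric, and contains $1$.

\begin{fct}[see e.g.\ \cite{Gis}]\label{fct: P}
$G^{000}_M=\bigcup_{n\geq 1}P^n$, and this subgroup is normal in $G$.
\end{fct}

Indeed, $\langle P\rangle$ is invariant over $M$ and has index at most $|S_G(M)|$. It
is contained in $G^{000}_M$ because, $M$ being a model, $\equiv_M$ refines every
bounded $M$-invariant equivalence relation. For normality, given $a\equiv_M b$ and
$g\in G$, choose $g'$ with $(a,g)\equiv_M(b,g')$. Then
$g^{-1}a^{-1}bg=(ag)^{-1}(bg')\cdot g'^{-1}g\in P^2$.

The following routine lemma compares $P$ with generic sets.

\begin{lem}\label{lem: generic}\leavevmode
\begin{enumerate}
\item If $U\supseteq P$ is an $M$-definable subset of $G$, then $G=CU$ for some finite
$C\subseteq G(M)$.
\item If $S\subseteq G$ is generic and invariant over $M\cup F$, where $F$ is finite,
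then for every $g\in P^n$ there is $g'\equiv_M g$ with $g'\in(S^{-1}S)^n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $x\equiv_M y$ implies $x^{-1}y\in U$, compactness gives a partition of $G$
into finitely many nonempty $M$-definable sets $V$ with $V^{-1}V\subseteq U$. Each $V$
contains some $c\in G(M)$, and then $V\subseteq cU$.

(2) Write $G=CS$ with $C$ finite, and let $\bar c$ enumerate $C\cup F$. Write
$g=a_1^{-1}b_1\cdots a_n^{-1}b_n$ with $a_i\equiv_M b_i$. As $\tp(\bar c/M)$ has a
coheir over $M\bar a\bar b$, after moving $(\bar a,\bar b,g)$ by an automorphism over
$M$ we may assume that $\tp(\bar c/M\bar a\bar b)$ is finitely satisfiable in $M$.
Then $a_i\equiv_{M\bar c}b_i$, since a true statement
$\varphi(a_i,\bar c)\wedge\neg\varphi(b_i,\bar c)$, with $\varphi$ over $M$, would
remain true with a tuple from $M$ in place of $\bar c$. For each $i$, choose $c\in C$
with $c^{-1}a_i\in S$. By invariance, $c^{-1}b_i\in S$ as well, so
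$a_i^{-1}b_i\in S^{-1}S$.
\end{proof}

We recall the type spaces appearing in Theorem \ref{thm: main}. Let $X$ be
$S_{G/H}(M)$ [resp.\ $S_{H\backslash G}(M)$], and let $\pi\colon G\to X$ be the
surjection sending $a$ to the type over $M$ of $aH$ [resp.\ $Ha$]. Thus $\pi(a)=\pi(b)$
if and only if $a\in b'H$ [resp.\ $a\in Hb'$] for some $b'\equiv_M b$. A subset of $X$
is closed if and only if its preimage is $M$-type-definable. The group $G(M)$ acts on
$X$ by $g\pi(a)=\pi(ga)$; for right cosets, this uses that $G(M)$ normalizes $H$. For
every $M$-type-definable $Y\subseteq G$, we therefore have
\[ (*)\qquad \pi^{-1}[\pi[Y]]=YH\ \ [\text{resp.\ }HY],
\quad\text{and so $\pi[Y]$ is closed.} \]

Lastly, we need Frayne's theorem \cite[Section 4.3]{ChKe}: of two elementarily
equivalent structures, each embeds elementarily into an ultrapower of the other. Naming
the elements of $M$, we get

\begin{fct}\label{fct: Frayne}
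There is an elementary embedding of $\C$ into an ultrapower $M^I/\uU$ which extends the
diagonal embedding of $M$.
\end{fct}

\section{Measures and connected components}\label{sec: main}

By a \emph{measure preserving action} of a group we mean an action on a set, together
with an invariant Boolean algebra of subsets (called \emph{measurable}) and an
invariant, finitely additive probability measure on this algebra. No relation between
these data and the first order structure is assumed.

\subsection{Unions of translates}

The whole difficulty of the theorem lies in the next proposition.

\begin{prop}\label{prop: key}
Consider a measure preserving action of $G$, with measure $m$, and a measurable set $A$
with $m(A)>0$. Let $D\subseteq G$ be invariant over $M$ and contain every $g\in G$ such
that $m(gA\cap A)>0$. Then $G^{000}_M\subseteq D^2$.
\end{prop}

\begin{proof}
Fix $n\geq 1$ and put $\epsilon:=m(A)/(2n)$. By Fact \ref{fct: P}, it is enough to
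show that $P^n\subseteq D^2$.

Call a finite set $F\subseteq G$ \emph{admissible} if $1\in F$ and
\[ m\Big(\bigcap_{f\in F}\sigma(f)A\Big)>0\quad\text{for some }\sigma\in\aut(\C/M). \]
The set $\{1\}$ is admissible, and $\aut(\C/M)$ permutes the admissible sets. Every
admissible $F$ is contained in $D$: for $f\in F$ we have $m(\sigma(f)A\cap A)>0$, so
$\sigma(f)\in D$, and hence $f\in D$.

Write $FA:=\bigcup_{f\in F}fA$ (with no automorphism applied). Since $m$ is bounded,
we can fix an admissible $F$ such that
\[ (\dagger)\qquad m(F'A)<m(FA)+\epsilon\quad\text{for every admissible }F'. \]
Put
\[ S:=\{g\in G: F\cup gF\text{ is admissible}\}. \]
This set is invariant over $M\cup F$.

\begin{clm}
$S$ is generic.
\end{clm}

\begin{proof}
Let $\sigma$ witness that $F$ is admissible, and put $B:=\bigcap_{f\in F}\sigma(f)A$.
As $\sigma$ restricts to an automorphism of the group $G$, we have
\[ B\cap\sigma(h)B=\bigcap_{f\in F\cup hF}\sigma(f)A \]
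for all $h\in G$. So $h\in S$ whenever $m(B\cap\sigma(h)B)>0$.

Take a maximal $C\subseteq G$ such that $m(\sigma(c)B\cap\sigma(c')B)=0$ for all
distinct $c,c'\in C$. Then $|C|\leq 1/m(B)$. By maximality, for each $g\in G$ there is
$c\in C$ with $m(\sigma(c)B\cap\sigma(g)B)>0$, and then $c^{-1}g\in S$. Thus $G=CS$.
\end{proof}

\begin{clm}
$(S^{-1}S)^n\subseteq D^2$.
\end{clm}

\begin{proof}
Put $W:=FA$ and $\delta(g):=m(gW\setminus W)$. By invariance of $m$,
\[ \delta(gh)\leq m(ghW\setminus gW)+m(gW\setminus W)=\delta(h)+\delta(g), \]
and $\delta(g^{-1})=m(W\setminus gW)=\delta(g)$. For $g\in S$, condition $(\dagger)$
gives
\[ \delta(g)=m((F\cup gF)A)-m(FA)<\epsilon. \]
Now let $g\in(S^{-1}S)^n$. Since $A\subseteq W$, we get
\[ m(gA\setminus W)\leq\delta(g)<2n\epsilon=m(gA). \]
So $m(gA\cap fA)>0$ for some $f\in F$. Then $f^{-1}g\in D$, and
$g\in FD\subseteq D^2$.
\end{proof}

By the two claims and Lemma \ref{lem: generic}(2), every element of $P^n$ has the same
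type over $M$ as some element of $D^2$. As $D^2$ is invariant over $M$, it contains
$P^n$.
\end{proof}

\subsection{From $G(M)$ to $G$}

For definable $D$, an action of $G(M)$ is sufficient.

\begin{cor}\label{cor: small}
Consider a measure preserving action of $G(M)$ on a set $X$, with measure $\nu$, and a
measurable set $A$ with $\nu(A)>0$. Let $D\subseteq G$ be $M$-definable and contain
every $g\in G(M)$ such that $\nu(gA\cap A)>0$. Then $G^{000}_M\subseteq D^2$.
\end{cor}

\begin{proof}
By Fact \ref{fct: Frayne}, we may assume that $\C\prec M^I/\uU$. Then $G$ is a subgroup
of $G(M)^I/\uU$, so it acts on $X^I/\uU$. This action preserves the Boolean algebra of
ultraproducts $\prod_{\uU}Y_i$ of measurable sets, and the finitely additive
probability measure $m(\prod_{\uU}Y_i):=\lim_{\uU}\nu(Y_i)$. The set $A^*:=A^I/\uU$ has
measure $\nu(A)>0$.

If $g=(g_i)/\uU\in G$ satisfies $m(gA^*\cap A^*)>0$, then $\nu(g_iA\cap A)>0$, and so
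$g_i\in D$, for $\uU$-almost all $i$. By \L o\'s's theorem, $g\in D$. Hence
Proposition \ref{prop: key} applies to $A^*$ and $D$.
\end{proof}

\subsection{The main theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We treat the two cases together. Let $\nu$ be the given measure on the type space $X$,
and let $\pi\colon G\to X$ be as in Section \ref{sec: notions}. The set $Z:=P\cup H$ is
symmetric and $M$-type-definable.

Let $U$ be any symmetric, $M$-definable set with $Z\subseteq U\subseteq G$, and put
$A:=\pi[U]$. By $(*)$, $A$ is closed and $\pi^{-1}[A]\subseteq U^2$. By Lemma
\ref{lem: generic}(1), finitely many $G(M)$-translates of $A$ cover $X$, so $\nu(A)>0$.
If $g\in G(M)$ and $gA\cap A\neq\emptyset$, then $gu\in\pi^{-1}[A]\subseteq U^2$ for
some $u\in U$, so $g\in U^3$. Corollary \ref{cor: small}, with $D:=U^3$, yields
$G^{000}_M\subseteq U^6$.

These sets $U$ form a downward directed family with intersection $Z$, so by compactness
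$G^{000}_M\subseteq Z^6$. By Fact \ref{fct: P}, $HG^{000}_M$ is a group containing $Z$.
Therefore
\[ HG^{000}_M=Z^7. \]
So this group is $M$-type-definable. Having bounded index, it contains $G^{00}_M$.
\end{proof}

We now deduce the two conjectures of \cite{KrPi}, as in \cite[Corollary 2.37]{HKP}.
Suppose that $G(M)$ is a topological group with a basis of neighborhoods of $1$
consisting of definable sets. The intersection of their interpretations in $\C$ is an
$M$-type-definable subgroup $\mu$, normalized by $G(M)$. One defines
$G^{00}_{\defi,\topo}:=\mu G^{00}_M$ and
$G^{000}_{\defi,\topo}:=\langle\mu^G\rangle G^{000}_M$, where $\langle\mu^G\rangle$ is
the normal closure of $\mu$. The group $G(M)$ is \emph{definably topologically
amenable} if $S_{\mu\backslash G}(M)$ has an invariant Borel probability measure. When
all open subsets of $G(M)$ are definable, the two components are denoted by
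$G^{00}_{\topo}$ and $G^{000}_{\topo}$. In that case $S_{\mu\backslash G}(M)$ is the
universal ambit of $G(M)$, so the condition is ordinary amenability
\cite[Section 2]{KrPi}.

\begin{cor}
If $G(M)$ is definably topologically amenable, then
$G^{00}_{\defi,\topo}=G^{000}_{\defi,\topo}$. In particular,
$G^{00}_{\topo}=G^{000}_{\topo}$ for every amenable topological group.
\end{cor}

\begin{proof}
Theorem \ref{thm: main} with $H:=\mu$ gives $\leq$. The other inclusion always holds.
Indeed, the image of $\mu$ in the compact group $G/G^{00}_M$ is a closed subgroup
normalized by the dense image of $G(M)$, so $\mu G^{00}_M$ is normal in $G$.
\end{proof}

\begin{rem}
One also recovers a stabilizer theorem of the usual shape. In the situation of Theorem
\ref{thm: main}, let $Y=HYH$ be $M$-type-definable with $\nu(\pi[Y])>0$. By $(*)$,
Corollary \ref{cor: small} applies to $A:=\pi[Y]$ and every $M$-definable
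$D\supseteq YY^{-1}$. By compactness, $G^{000}_M\subseteq(YY^{-1})^2$, and so
$G^{00}_M\subseteq HG^{000}_M\subseteq(YY^{-1})^2$.
\end{rem}

\section{Final remarks}\label{sec: final}

\subsection{Means and pre-means}

A \emph{normalized mean} on a lattice of subsets of $G$ containing $\emptyset$ and $G$
is a monotone function $\rho$ with $\rho(\emptyset)=0$, $\rho(G)=1$, and
$\rho(Y\cup Y')+\rho(Y\cap Y')=\rho(Y)+\rho(Y')$. A \emph{pre-mean} is a monotone,
subadditive function $m$ on definable subsets of $G$, with $m(\emptyset)=0$ and
$m(G)=1$, which is additive on pairs of sets meeting no common left [resp.\ right]
coset of $H$.

Theorems 2.35 and 2.36 of \cite{HKP} also restate their hypothesis in terms of these
objects. We have had no need to construct them from a measure, and do not reprove that
direction. But Theorem \ref{thm: main} applies under each of the restated hypotheses.
Indeed, each one restricts to a $G(M)$-invariant normalized mean $\rho$ on the sets
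$\pi^{-1}[K]$, for closed $K\subseteq X$, or to a $G(M)$-invariant pre-mean $m$ on
$M$-definable sets. Put
\[ \lambda(K):=\rho(\pi^{-1}[K])\quad\text{or}\quad
\lambda(K):=\inf\{m(Y): Y\supseteq\pi^{-1}[K]\text{ is $M$-definable}\}. \]
Then $\lambda$ is invariant, monotone and subadditive, $\lambda(X)=1$, and $\lambda$ is
additive on disjoint closed sets (by compactness, in the second case). For such a
function on a compact Hausdorff space, there is a unique regular Borel measure giving
each open set $O$ the value $\sup_{K\subseteq O}\lambda(K)$ \cite[\S 53]{Ha}. It is an
invariant probability measure.

\subsection{$\bigvee$-definable group topologies}

A \emph{$\bigvee$-definable group topology} in the sense of \cite{HKP} gives a group
topology on $G=G(\C)$ for which the instances $\varphi_i(\C,\bar b)$ of some formulas
$\varphi_i(x,\bar y_i)$ form a basis of neighborhoods of $1$. Let $Y=\bigcap_j Y_j$ be
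a downward directed intersection of $M$-definable sets. By saturation, $a\in\cl(Y)$ if
and only if $a\,\varphi_i(\C,\bar b)$ meets $Y_j$ for all $i$, $j$ and $\bar b$. So
$\cl(Y)=\bigcap_j\cl(Y_j)$, and this set is $M$-type-definable.

The next equality is proved in \cite[Proposition 2.52]{HKP} under the additional
hypothesis that projections of closed, type-definable sets are closed. The authors
suggest there that this hypothesis might be changed. In fact, it can be dropped.

\begin{prop}
Let $G$ carry a $\bigvee$-definable group topology, and suppose that there is a
$G$-invariant normalized mean on the lattice of closed, type-definable subsets of $G$.
Then $\cl(G^{00}_M)=\cl(G^{000}_M)=\cl(P^4)$.
\end{prop}

\begin{proof}
A normalized mean on a lattice of sets extends uniquely to a finitely additive
probability measure on the generated Boolean algebra \cite{HoTa,Pe}. By uniqueness, the
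extension is $G$-invariant. Let $U\supseteq P$ be a symmetric, $M$-definable subset of
$G$. Then $A:=\cl(U)$ is symmetric and $M$-type-definable, and it has positive measure
by Lemma \ref{lem: generic}(1). Proposition \ref{prop: key}, for $G$ acting on itself
and $D:=A^2$, gives $G^{000}_M\subseteq A^4\subseteq\cl(U^4)$. Intersecting over all
$U$, we get $G^{000}_M\subseteq\cl(P^4)$. So the group $\cl(G^{000}_M)$ equals
$\cl(P^4)$. It is thus $M$-type-definable, and contains $G^{00}_M$.
\end{proof}

\subsection{Amenable theories}

Following \cite{HKP2}, a theory is \emph{amenable} if every complete type over
$\emptyset$, in possibly infinitely many variables, extends to an $\aut(\C)$-invariant
global Keisler measure. Two tuples are at \emph{Lascar distance} at most $k$ if they
are joined by a chain of $k$ steps, each preserving the type over some model. Theorem
4.1 of \cite{HKP2} says that in an amenable theory Lascar strong types have diameter at
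most 4, so the theory is $G$-compact. A better bound is obtained there when the measures
are definable. The argument of Proposition \ref{prop: key} gives the following.

\begin{prop}
In an amenable theory, every Lascar strong type has diameter at most $2$.
\end{prop}

\begin{proof}
Let $a,b$ be small tuples with the same Lascar strong type. So $b=\sigma(a)$, where
$\sigma$ is a product of $n\geq 1$ automorphisms, each fixing a small model pointwise.
Let $m$ be an invariant global measure extending the type $q(x)$ of an enumeration of a
small model. Choose a complete type $p(x,a)\supseteq q(x)$ over $a$ all of whose
formulas have positive measure.

Fix $\varphi(x,a)\in p(x,a)$. For $c\equiv a$, let $A_c$ be the set defined by
$\varphi(x,c)$, and put $\epsilon:=m(A_a)/(2n)$. For a finite nonempty set $F$ of
realizations of $\tp(a)$, write $W_F:=\bigcup_{c\in F}A_c$, and call $F$
\emph{admissible} if $m(\bigcap_{c\in F}A_c)>0$. Choose an admissible $F$ with
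$m(W_{F'})<m(W_F)+\epsilon$ for all admissible $F'$. Applying an automorphism, we may
assume that $a\in F$. As before, $\delta(\tau):=m(W_{\tau F}\setminus W_F)$ is
subadditive on $\aut(\C)$.

Suppose that $\tau$ fixes a small model $M_0$ pointwise, and regard $F$ as a tuple. Let
$F_1,F_2,\dots$ be a Morley sequence over $M_0\cup F\cup\tau F$ in a global coheir of
$\tp(F/M_0)$. Both $F,F_1,F_2,\dots$ and $\tau F,F_1,F_2,\dots$ are indiscernible.
Along either sequence, the corresponding intersections $\bigcap_c A_c$ have the same
positive measure. So some two of them meet in positive measure, and by invariance of
$m$ any two do. Hence $F\cup F_1$ and $\tau F\cup F_1$ are admissible. Since $W_F$,
$W_{F_1}$ and $W_{\tau F}$ have equal measure,
\[ \delta(\tau)\leq m(W_{\tau F}\setminus W_{F_1})+m(W_{F_1}\setminus W_F)<2\epsilon. \]

It follows that $m(A_b\setminus W_F)\leq\delta(\sigma)<2n\epsilon=m(A_b)$. So $A_b$
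meets $A_c$ for some $c\in F$, and $A_c$ meets $A_a$ because $F$ is admissible. As
$\varphi$ was arbitrary, compactness gives a realization $(e,e',c)$ of
\[ p(x,a)\cup p(x,z)\cup p(x',z)\cup p(x',b). \]
Then $e$ and $e'$ enumerate models, and $a\equiv_e c\equiv_{e'}b$.
\end{proof}

\end{document}
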